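\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Certifying entangled $n$--photon--polarization states\\
with two uncalibrated analyzer settings in each path}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Entangled $n$--photon--polarization states are shown to be certifiable, for every $n$, without a model of the source or of the analyzers. Two polarizer angles in each path suffice, which is the minimum. Two combinations of photon--count moments vanish if and only if the measurements act as spin components on a sum of singlets, whose weights then follow from the counts. A fidelity bound with explicit constants, polynomial in $n$, covers imperfect data. For $n=2$, the test excludes two independent photon pairs even if they undergo arbitrary local operations.
\end{abstract}

\maketitle

When parametric down--conversion emits $n$ photon pairs into a single mode of each of two paths, the polarizations form the singlet of two spins $n/2$ \cite{Lamas,Eisenberg}. The case $n=1$ is the entangled one--photon--polarization state ($EOP$), and $n=2$ is the entangled two--photon--polarization state ($ETP$). A real source also emits pairs into distinguishable modes, so the presence of the larger singlet has to be verified.

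Howell {\it et al.} observed a Bell violation with four photons \cite{Howell}, but Tsujino, Hofmann, Takeuchi and Sasaki pointed out that two independent $EOP$s violate the same inequality \cite{Tsujino}. They introduced instead the ratio $r$ of four--fold coincidences in different and in equal polarization bases. They took $r<1/2$ as the signature of $ETP$ and estimated its fraction as $\alpha=(1-2r)/(1-2r/3)$. This analysis treats only $n=2$ and requires calibrated analyzers, and the estimate rests on a two--component model of the source. Later methods for detecting hidden differences between photons reach larger photon numbers, but they also rely on a model of the optics \cite{Adamson,Schadow,Robbio}.

Self--testing removes such assumptions by inferring the state and the measurements from the statistics alone \cite{Mayers,Review}. Maximally entangled states can be self--tested in every dimension \cite{Coladangelo}, with two settings per party \cite{Sarkar,Pandya} or with robustness against noise \cite{Mancinska,Meyer}. However, those tests use measurements designed for an abstract $d$--level system. Wave plates only rotate the spin, so a polarization analyzer measures nothing but a spin component. For such measurements, Bell violations by higher spins are known \cite{Mermin,Garg,Muller}, and many--body singlets can be self--tested if every qubit is measured separately \cite{Frerot}. We know of no self--test of a singlet of spin larger than $1/2$ from spin components alone.

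In this letter, we give such a test for every spin. It uses only the four angles of the Clauser--Horne--Shimony--Holt (CHSH) experiment \cite{CHSH}. The new observation is that moments of the counts up to sixth order reveal whether the unknown observables obey the angular momentum commutation relations. The criterion and the fraction of Ref.~\cite{Tsujino} are recovered as a special case. The main results are Eq.~(\ref{exact}) for ideal data and Eq.~(\ref{robust}) for arbitrary data.

Let $|h,v\rangle$ denote $h$ horizontally and $v$ vertically polarized photons in one mode. The state to be certified is
\begin{equation}
|\Psi_n\rangle=\frac{1}{\sqrt{n+1}}\sum_{k=0}^n(-1)^k|n-k,k\rangle_A|k,n-k\rangle_B ,
\end{equation}
which is the singlet of two spins $j=n/2$. We take $n\ge2$. Each path contains a half--wave plate, a polarizing beam splitter and two detectors that count $n_+$ and $n_-$ photons. In path A, the analyzer angle is $0^\circ$ or $45^\circ$ and the outcome is $(n_+-n_-)/2$. In path B, the angle is $\pm22.5^\circ$ and the outcome is $(n_--n_+)/2$. The ideal observables are therefore the spin components
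\begin{equation}
A_0=J_z^A,\qquad A_1=J_x^A,\qquad B_{0,1}=-(J_z^B\pm J_x^B)/\sqrt2 .
\label{ideal}
\end{equation}

None of this is assumed in the analysis. We assume only that the two paths hold quantum systems of arbitrary finite dimension, and that $A_x$ and $B_y$ are local measurements with outcomes in $\{-j,-j+1,\dots,j\}$. By adding local ancillas we may take the measurements to be projective, so that $A_x$ and $B_y$ are Hermitian operators. The state may be mixed, and $\psi$ denotes its purification by an environment E.

The test is defined as follows. From the four joint distributions of outcomes, form the moments
\begin{equation}
E_{kl}=\frac14\sum_{x,y=0}^1(-1)^{xyl}\langle A_x^kB_y^l\rangle ,
\end{equation}
and evaluate the three numbers
\begin{align}
\varepsilon&=2E_{20}+2E_{02}-4\sqrt2E_{11},\label{eps}\\
W&=36E_{42}+24E_{24}-40\sqrt2E_{33}-4E_{60}
-24E_{22}+8\sqrt2E_{13}+8E_{40}+E_{20},\label{W}\\
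p&=\mathrm{Prob}(A_0=j).
\end{align}
The coefficients in $\varepsilon$ and $W$ do not depend on $n$. In the ideal setup, $p$ is the probability that all $n$ photons in path A are horizontally polarized.

To see what $\varepsilon$ measures, write $Z=A_0$ and $X=A_1$, and define
\[
Z'=\frac{B_0+B_1}{\sqrt2},\qquad X'=\frac{B_0-B_1}{\sqrt2},\qquad
\hat A_y=\frac{Z+(-1)^yX}{\sqrt2}.
\]
Expanding the squares gives
\begin{equation}
\varepsilon=\|(Z-Z')\psi\|^2+\|(X-X')\psi\|^2=\sum_y\|(B_y-\hat A_y)\psi\|^2 .
\label{sos}
\end{equation}
This is the familiar sum of squares for the CHSH expression \cite{Review}, applied to many--valued outcomes. Second moments were used in a similar way in Refs.~\cite{Muller,Frerot}.

The quantity $W$ measures the failure of the commutation relations. Define
\begin{equation}
R_{UV}=[U,[U,V]]-V,\qquad
\Omega=\tfrac12\left(\|R_{ZX}\psi\|^2+\|R_{XZ}\psi\|^2\right).
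\end{equation}
Although $\Omega$ contains products of incompatible observables, we will show that
\begin{equation}
|\Omega-W|\le61\,n^5\sqrt\varepsilon .
\label{key}
\end{equation}

Suppose first that $\varepsilon=0$. Then $B_y^l\psi=\hat A_y^l\psi$, so each $E_{kl}$ becomes
\[
2^{-1-l/2}\left\langle U^k\left[(U+V)^l+(U-V)^l\right]\right\rangle ,
\]
averaged over $(U,V)=(Z,X)$ and $(X,Z)$. Moreover, for any operator $O$ in path A,
\begin{equation}
|\langle[O,U]\rangle|=|\langle[O,U-U']\rangle|\le2\|O\|_\infty\sqrt\varepsilon ,
\label{cyc}
\end{equation}
where $\|\cdot\|_\infty$ is the operator norm. At $\varepsilon=0$, products of $U$ and $V$ may thus be rotated cyclically inside expectation values. Denote the averaged expectation values of
\[
U^i,\quad U^2V^2,\quad UVUV,\quad U^4V^2,\quad U^3VUV,\quad U^2VU^2V
\]
by $u_i$, $b_0$, $b_1$, $c_0$, $c_1$ and $c_2$, respectively. Because of the average, $U^2V^4$ also gives $c_0$. Collecting terms, we have $E_{i0}=u_i$ and
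\begin{gather*}
2E_{22}=u_4+b_0,\qquad 2\sqrt2E_{13}=u_4+2b_0+b_1,\qquad 2E_{42}=u_6+c_0,\\
2\sqrt2E_{33}=u_6+2c_0+c_1,\qquad 4E_{24}=u_6+4c_0+2c_1+c_2 .
\end{gather*}
Substitution in Eq.~(\ref{W}) yields
\begin{equation}
W=2c_0-8c_1+6c_2-4b_0+4b_1+u_2 .
\end{equation}
Squaring $R_{UV}=U^2V-2UVU+VU^2-V$ yields the same expression for $\Omega$.

For $\varepsilon>0$, this calculation makes two kinds of error. The first comes from replacing $B_y$ by $\hat A_y$. These operators commute and have norms at most $j$ and $\sqrt2j$. Factoring $B_y^l-\hat A_y^l$ therefore shows that $E_{kl}$ changes by at most
\[
j^{k+l-1}\left(1+\sqrt2+\dots+\sqrt2^{\,l-1}\right)\sqrt\varepsilon .
\]
With the coefficients of Eq.~(\ref{W}), the total is at most $(511j^5+108j^3)\sqrt\varepsilon$.

The second error comes from the rotations. Any rotation of a product of $i$ factors is reached by moving at most $i/2$ factors from one end to the other, so by Eq.~(\ref{cyc}) it costs at most $i\,j^{i-1}\sqrt\varepsilon$. For products of six factors, the absolute values of the coefficients sum to $36+48+80+4=168$ in $W$ and to $16$ in $\Omega$. For four factors, the sums are $24+16+8=48$ and $8$. The rotations thus cost at most $(1104j^5+224j^3)\sqrt\varepsilon$. Since $j\ge1$, the two errors together are at most $1947j^5\sqrt\varepsilon$, which proves Eq.~(\ref{key}).

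We now determine all experiments with $\varepsilon=W=0$. Taking the partial trace of $U|\psi\rangle\langle\psi|=U'|\psi\rangle\langle\psi|$ shows that $Z$ and $X$ commute with the reduced state in path A. Likewise, $Z'$ and $X'$ commute with the reduced state in path B. We may therefore restrict each path to the support of its reduced state. By Eq.~(\ref{key}), $\Omega=0$, so on this support
\begin{equation}
[Z,[Z,X]]=X,\qquad [X,[X,Z]]=Z .
\label{su2}
\end{equation}
With $Y=-i[Z,X]$, these relations read $[Z,X]=iY$, $[Y,Z]=iX$ and $[X,Y]=iZ$. Hence $Z$ and $X$ are the components $J_z^A$ and $J_x^A$ of an angular momentum, which may be reducible.

A product of $Z$ and $X$ acts on $\psi$ like the reversed product of $Z'$ and $X'$. Equation~(\ref{su2}) is unchanged by reversal and by a common change of sign, so $J_z^B=-Z'$ and $J_x^B=-X'$ also define an angular momentum. By Eq.~(\ref{sos}), $\psi$ is annihilated by $J_z^A+J_z^B$ and $J_x^A+J_x^B$, and therefore by their commutator. Its total angular momentum is zero.

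Decomposing each path into irreducible spins $s$, we reach the following conclusion. {\it If $\varepsilon=W=0$, then in suitable local bases the measurements are those of Eq.~(\ref{ideal}), and}
\begin{equation}
\psi=\bigoplus_s\sqrt{w_s}\,|\Psi_{2s}\rangle\otimes|\xi_s\rangle,\qquad
w_s=(2s+1)\left[\mathrm{Prob}(A_0=s)-\mathrm{Prob}(A_0=s+1)\right].
\label{exact}
\end{equation}
Here the $|\xi_s\rangle$ are normalized states of degrees of freedom on which the measurements do not act. The formula for $w_s$ follows because spin $s$ gives each of the outcomes $-s,\dots,s$ with probability $1/(2s+1)$. Conversely, every such experiment has $\varepsilon=\Omega=0$, and hence $W=0$.

In particular, $w_j=(n+1)p$. The three values
\begin{equation}
\varepsilon=0,\qquad W=0,\qquad p=\frac1{n+1}
\end{equation}
therefore self--test $|\Psi_n\rangle$ together with the four analyzers. Fewer settings cannot suffice, because statistics with a single setting in either path can be reproduced by a separable state. The derivation of Eq.~(\ref{exact}) used only a bound on the outcomes, so it also applies when several photon numbers occur in the same data.

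Compare this with $n$ independent $EOP$s sent into the ideal analyzers. Their total spin is zero, so again $\varepsilon=W=0$. However, $p=2^{-n}$, and so $w_j=(n+1)/2^n<1$. For $n=2$, the weight $w_1=3/4$ is the part of the two pairs that is symmetric in polarization, which polarization analyzers cannot tell apart from $ETP$ \cite{Adamson}. A mixture containing a fraction $\alpha$ of $ETP$ has $w_1=(3+\alpha)/4$, so that
\begin{equation}
\alpha=12p-3 .
\end{equation}
The ratio of Ref.~\cite{Tsujino} equals $r=w_0/(w_0+w_1/3)$. Thus $r<1/2$ is equivalent to $w_1>3/4$, and eliminating $w_1$ returns $\alpha=(1-2r)/(1-2r/3)$.

This threshold remains valid when the analyzers are arbitrary. Let two ideal $EOP$s undergo any local operations, with shared randomness but without communication, and suppose that $\varepsilon=W=0$ is observed. Since $\varepsilon\ge0$ and $\Omega\ge0$, both conditions hold separately for each value of the shared randomness. For each value, we extend the local operations to isometries, which gives a pure state of the two paths with four Schmidt coefficients equal to $1/2$. The Schmidt rank of the term $s=1$ in Eq.~(\ref{exact}) is a multiple of three, so its weight is $0$ or $3/4$. Consequently,
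\begin{equation}
\varepsilon=W=0,\qquad p>\tfrac14
\end{equation}
excludes every such use of two $EOP$s. In the two--component model, this condition holds for every $\alpha>0$.

Real data will not give $\varepsilon=W=0$. Following Refs.~\cite{Bardyn,Kaniewski}, let $F$ be the largest fidelity with $|\Psi_n\rangle$ that can be obtained from the state by applying a local channel in each path. We will prove that, {\it for every state and all measurements,}
\begin{equation}
F\ \ge\ (n+1)\,p-12n^2\left(W+64\,n^5\sqrt\varepsilon\right).
\label{robust}
\end{equation}
The idea is to build ladder operators from $X$ and use them to carry every eigenspace of $Z$ to the top one. Extraction maps of this general form appear in Refs.~\cite{Yang,Coladangelo}.

We first describe $\psi$ by the operator $\sigma=\rho_{AE}^{1/2}$, as in Ref.~\cite{Slofstra}. From here on, $\|\cdot\|$ applied to an operator is the Hilbert--Schmidt norm. The Schmidt decomposition identifies $\psi$ with $\sigma$, and $O\psi$ with $O\sigma$ for $O$ in path A. After projection onto the support of the state in path B, the vector $U'\psi$ corresponds to $\sigma K$ for some Hermitian $K$. In an eigenbasis of $\sigma$, with eigenvalues $s_i\ge0$,
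\begin{align*}
|U_{ik}s_k-s_iK_{ik}|^2+|U_{ik}s_i-s_kK_{ik}|^2
&=\tfrac12(s_i-s_k)^2|U_{ik}+K_{ik}|^2+\tfrac12(s_i+s_k)^2|U_{ik}-K_{ik}|^2\\
&\ge(s_i-s_k)^2|U_{ik}|^2 .
\end{align*}
Summing over $i$ and $k$, and using Eq.~(\ref{sos}), gives $\|[\sigma,Z]\|^2+\|[\sigma,X]\|^2\le2\varepsilon$.

Let $P_m$ project onto the eigenspace $Z=m$, which we call level $m$. Put
\[
\sigma_m=P_m\sigma P_m,\qquad \bar\sigma=\sum_m\sigma_m,\qquad \Delta=n\sqrt{10\varepsilon}.
\]
Distinct levels differ by at least one, so $\|\sigma-\bar\sigma\|\le\|[\sigma,Z]\|$. We also have $\|[\bar\sigma,X]\|\le\|[\sigma,X]\|+n\|\sigma-\bar\sigma\|$ and $p-\|\sigma_j\|^2\le\frac12\|\sigma-\bar\sigma\|^2$. It follows that
\begin{equation}
\|\sigma-\bar\sigma\|\le\sqrt{2\varepsilon},\qquad
\|[\bar\sigma,X]\|\le\sqrt{2(1+n^2)\varepsilon}\le\frac\Delta2,\qquad
\|\sigma_j\|^2\ge p-\varepsilon .
\label{block}
\end{equation}

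Next, for $-j<m\le j$, define
\begin{equation}
L_m=2P_mXP_{m-1},\qquad N_m=L_mL_m^\dagger,\qquad
M_{m-1}=L_m^\dagger L_m,\qquad \lambda_m^2=(j+m)(j-m+1),
\end{equation}
and set $M_j=0$. For an ideal spin $j$, $L_m$ is $\lambda_m$ times a unitary map from level $m-1$ to level $m$. Each of the $n$ numbers $\lambda_m^2$ is at least $n$, so $\sum_m\lambda_m^{-2}\le1$.

Let $T_m$ be obtained from $L_m$ by replacing each singular value $z$ by $\min(1,\sqrt2z/\lambda_m)$. Then $T_m$ is a contraction, and
\begin{equation}
M_{m-1}T_m^\dagger=T_m^\dagger N_m,\qquad
P_m-T_mT_m^\dagger\le\left(P_m-N_m/\lambda_m^2\right)^2 ,
\label{T}
\end{equation}
where the inequality follows from $1-\min(1,2z)\le(1-z)^2$.

The operator $T_m+T_m^\dagger$ is a function of $L_m+L_m^\dagger$ with Lipschitz constant $\sqrt2/\lambda_m$. Writing their commutators with $\sigma_m+\sigma_{m-1}$ in an eigenbasis of $L_m+L_m^\dagger$, we find
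\[
\|\sigma_mT_m-T_m\sigma_{m-1}\|\le\frac{\sqrt2}{\lambda_m}\,\|\sigma_mL_m-L_m\sigma_{m-1}\| .
\]
Each operator $\sigma_mL_m-L_m\sigma_{m-1}$ is twice a block of $[\bar\sigma,X]$, and the opposite block has the same norm. Their squared norms therefore sum to at most $2\|[\bar\sigma,X]\|^2\le\Delta^2/2$. Now put $G_j=P_j$ and $G_m=T_jT_{j-1}\cdots T_{m+1}$ for $m<j$. A telescoping sum and the Cauchy--Schwarz inequality give
\begin{equation}
\|\sigma_jG_m-G_m\sigma_m\|\le\Delta .
\label{G}
\end{equation}

The extraction uses the contraction $\sum_m|m\rangle\otimes G_m$ as one Kraus operator of a channel in path A, and keeps only the register $|m\rangle$. Path B embeds its support in a mirror copy of AE and applies the complex conjugate channel. The maximally entangled state of the two registers is locally equivalent to $|\Psi_n\rangle$. Projecting onto it shows that
\[
F\ge\frac{\|\Sigma\|^2}{n+1},\qquad \Sigma=\sum_mG_m\sigma_mG_m^\dagger .
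\]
From $\|\Sigma-(n+1)\sigma_j\|^2\ge0$ we obtain $F\ge2\,\mathrm{tr}(\sigma_j\Sigma)-(n+1)\|\sigma_j\|^2$. Put $v_m=G_m^\dagger\sigma_j$. By Eq.~(\ref{G}), each of the $n$ terms with $m<j$ satisfies $\mathrm{tr}(\sigma_jG_m\sigma_mG_m^\dagger)\ge\|v_m\|^2-\Delta$, while the term $m=j$ equals $\|v_j\|^2=\|\sigma_j\|^2$. Thus
\begin{equation}
F\ge(n+1)(p-\varepsilon)-2n\Delta-2\sum_m\left(\|v_j\|^2-\|v_m\|^2\right).
\label{F1}
\end{equation}

The last sum is the weight lost in descending the ladder. To bound it, define for $m>-j$
\[
Q_m=N_m-M_m-2mP_m,\qquad e_m=\|(N_m-\lambda_m^2)v_m\|,\qquad q=\sum_{m>-j}\|Q_mv_m\|^2 .
\]
Since $\lambda_j^2=2j$, we have $e_j=\|Q_jv_j\|$. For $m<j$, we use $v_m=T_{m+1}^\dagger v_{m+1}$, the identity $\lambda_m^2-\lambda_{m+1}^2=2m$ and Eq.~(\ref{T}) to write
\[
(N_m-\lambda_m^2)v_m=T_{m+1}^\dagger(N_{m+1}-\lambda_{m+1}^2)v_{m+1}+Q_mv_m .
\]
Hence $e_m\le\sum_{k\ge m}\|Q_kv_k\|$, and so $e_m^2\le(j-m+1)q$. The inequality in Eq.~(\ref{T}) gives $\|v_m\|^2-\|v_{m-1}\|^2\le e_m^2/\lambda_m^4$. This difference occurs $j+m$ times in the sum in Eq.~(\ref{F1}), so
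\begin{equation}
\sum_m\left(\|v_j\|^2-\|v_m\|^2\right)\le q\sum_{m>-j}\frac{(j+m)(j-m+1)}{\lambda_m^4}\le q .
\label{loss}
\end{equation}

It remains to bound $q$ by $\Omega$. In terms of the levels,
\begin{align*}
P_kR_{ZX}P_m&=\left[(k-m)^2-1\right]P_kXP_m,\\
P_mR_{XZ}P_m&=\tfrac12Q_m+2P_mX\sum_{|k-m|\ge2}(m-k)P_kXP_m .
\end{align*}
For $|k-m|\ge2$ we have $|k-m|\le\frac23[(k-m)^2-1]$. Therefore
\[
\|Q_m\sigma_m\|\le2\|R_{XZ}\sigma_m\|+\frac{4n}3\|R_{ZX}\sigma_m\|
\le\frac{5n}3\left(\|R_{XZ}\sigma_m\|^2+\|R_{ZX}\sigma_m\|^2\right)^{1/2}.
\]
By Eq.~(\ref{G}) and $\|Q_m\|_\infty\le n^2+n\le\frac32n^2$, we also have $\|Q_mv_m\|\le\|Q_m\sigma_m\|+\frac32n^2\Delta$. We sum the squares over $m$, using $\sum_m\|R\sigma_m\|^2=\|R\bar\sigma\|^2$ for either operator $R$. We then replace $\bar\sigma$ by $\sigma$, using Eq.~(\ref{block}) and $\|R\|_\infty\le4j^3+j\le\frac58n^3$. The result is
\begin{equation}
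\sqrt q\le\frac{5n}3\left(\sqrt{2\Omega}+\frac54n^3\sqrt\varepsilon\right)+\frac32n^{5/2}\Delta
\le\frac{5n}3\sqrt{2\Omega}+5.5\,n^4\sqrt\varepsilon .
\end{equation}
With $(a+b)^2\le\frac{16}{15}a^2+16b^2$, Eqs.~(\ref{F1}) and (\ref{loss}) now give
\begin{equation}
F\ge(n+1)p-12n^2\Omega-\left[(n+1)\varepsilon+2\sqrt{10}\,n^2\sqrt\varepsilon+970\,n^8\varepsilon\right].
\end{equation}
If $\sqrt\varepsilon\le1/(30n)$, the bracket is at most $36n^7\sqrt\varepsilon$, and Eq.~(\ref{robust}) follows from Eq.~(\ref{key}). If $\sqrt\varepsilon>1/(30n)$, Eq.~(\ref{key}) and $\Omega\ge0$ show that the term subtracted in Eq.~(\ref{robust}) exceeds $1.2n^6>n+1$, so the bound holds trivially. This completes the proof.

Suppose that the four observed distributions are within total variation distance $\eta$ of the ideal ones. Then $\varepsilon=O(n^2\eta)$ and $W=O(n^6\eta)$, so Eq.~(\ref{robust}) gives $F\ge1-O(n^8\sqrt\eta)$. The precision required thus grows only polynomially with the photon number.

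For $n=2$, the bound can be compared with the best that two ideal $EOP$s achieve. After local isometries, their overlap with any state $|\Psi_2\rangle\otimes|\xi\rangle$ is at most $(3\xi_1+\xi_2)/(2\sqrt3)\le\sqrt{5/6}$, where $\xi_1\ge\xi_2$ are the two largest Schmidt coefficients of $|\xi\rangle$. Hence $F\le5/6$, and by convexity shared randomness does not help. The condition
\begin{equation}
3p-48\left(W+2048\sqrt\varepsilon\right)>\frac56
\label{crit}
\end{equation}
therefore excludes two $EOP$s under arbitrary local operations, including local noise.

The square root in Eq.~(\ref{crit}) cannot be replaced by a higher power of $\varepsilon$. To see this, write $|\Psi_2\rangle=\sqrt{1/3}\,|\chi_0\rangle+\sqrt{2/3}\,|\chi_1\rangle$, where $|\chi_0\rangle$ and $|\chi_1\rangle$ are the normalized parts with $(J_y^A)^2=0$ and $1$. For small $t>0$, consider the following source. With probability $t$, it emits a single $EOP$, measured at the same angles with the outcomes recorded as $\pm1$. Otherwise, it emits
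\[
\sqrt{1-f}\,|\chi_0\rangle+\sqrt f\,|\chi_1\rangle,\qquad f=\frac2{3(1-t)},
\]
which is measured by the ideal analyzers.

Both states are invariant under joint rotations about $y$ and a joint $\pi$ rotation about $z$. All probabilities are therefore fixed by $E_{20}$, $E_{02}$, $E_{22}$ and $E_{11}$. Using $J_z^2+J_x^2=2-J_y^2$ for spin 1, we find
\[
E_{20}=E_{02}=(1-t)\left(1-\tfrac f2\right)+t=\tfrac23,\qquad
E_{22}=(1-t)\left(1-\tfrac{3f}4\right)+t=\tfrac12 ,
\]
exactly as for $ETP$. Equation~(\ref{sos}) gives $\varepsilon=O(t^2)$, so $E_{11}$, and with it every probability, is within $O(t^2)$ of its ideal value. In particular, $p=1/3$ and $W=O(t^2)$. Yet $F\le1-t/3$, because a single $EOP$ has $F\le2/3$.

This example also shows why the test cannot be replaced by the maximal violation of one linear Bell inequality with these settings. Suppose the $ETP$ statistics attain the quantum maximum $\beta$ of some Bell expression, and let $\beta_1$ be its value for the single $EOP$. The value for the mixture is $\beta-O(t^2)$, and it is also at most $\beta-t(\beta-\beta_1)$. Hence $\beta_1=\beta$. The $ETP$ statistics are thus a self--test that is not an exposed point of the quantum set, a phenomenon known for qubits \cite{Goh}.

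Three limitations should be stated. First, the constants have not been optimized. Even with $p=1/3$ and $W=0$, Eq.~(\ref{crit}) needs $\varepsilon\lesssim3\times10^{-12}$. This is far beyond present experiments, for which calibrated methods such as that of Ref.~\cite{Tsujino} remain the practical choice. Second, discarding events with lost photons requires the usual fair--sampling assumption. Third, the test certifies a spin singlet and its observables, and not the spatiotemporal modes that carry them. For example, when $n+1$ is a power of two, $|\Psi_n\rangle$ is locally equivalent to $\log_2(n+1)$ $EOP$s, and no test with uncharacterized devices can exclude joint local processing of these pairs.

In conclusion, the CHSH angles, combined with photon counting, self--test the entangled $n$--photon--polarization state for every $n$. For any sum of singlets, the same data give the weight of each spin. This extends the criterion and the fraction estimate of Ref.~\cite{Tsujino} to all photon numbers and frees them from the calibration of the analyzers. For imperfect data, the certified fidelity has an error polynomial in $n$, and its square--root dependence on the noise is already unavoidable for $n=2$.

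\begin{thebibliography}{99}
\bibitem{Lamas} A. Lamas-Linares, J. C. Howell, and D. Bouwmeester, Nature {\bf 412}, 887 (2001).
\bibitem{Eisenberg} H. S. Eisenberg, G. Khoury, G. A. Durkin, C. Simon, and D. Bouwmeester, Phys. Rev. Lett. {\bf 93}, 193901 (2004).
\bibitem{Howell} J. C. Howell, A. Lamas-Linares, and D. Bouwmeester, Phys. Rev. Lett. {\bf 88}, 030401 (2002).
\bibitem{Tsujino} K. Tsujino, H. F. Hofmann, S. Takeuchi, and K. Sasaki, Phys. Rev. Lett. {\bf 92}, 153602 (2004).
\bibitem{Adamson} R. B. A. Adamson, L. K. Shalm, M. W. Mitchell, and A. M. Steinberg, Phys. Rev. Lett. {\bf 98}, 043601 (2007).
\bibitem{Schadow} R. Schadow {\it et al.}, arXiv:2602.12269.
\bibitem{Robbio} M. Robbio, M. Oszmaniec, N. J. Cerf, E. Galv\~ao, and L. Novo, arXiv:2609.37620.
\bibitem{Mayers} D. Mayers and A. Yao, Quantum Inf. Comput. {\bf 4}, 273 (2004).
\bibitem{Review} I. \v{S}upi\'c and J. Bowles, Quantum {\bf 4}, 337 (2020).
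\bibitem{Coladangelo} A. Coladangelo, K. T. Goh, and V. Scarani, Nat. Commun. {\bf 8}, 15485 (2017).
\bibitem{Sarkar} S. Sarkar, D. Saha, J. Kaniewski, and R. Augusiak, npj Quantum Inf. {\bf 7}, 151 (2021).
\bibitem{Pandya} P. Pandya, S. Sarkar, and R. Augusiak, arXiv:2602.08469.
\bibitem{Mancinska} L. Man\v{c}inska, J. Prakash, and C. Schafhauser, arXiv:2103.01729.
\bibitem{Meyer} U. I. Meyer, I. \v{S}upi\'c, F. Grosshans, and D. Markham, arXiv:2508.01071.
\bibitem{Mermin} N. D. Mermin, Phys. Rev. D {\bf 22}, 356 (1980).
\bibitem{Garg} A. Garg and N. D. Mermin, Phys. Rev. Lett. {\bf 49}, 901 (1982).
\bibitem{Muller} G. M\"uller-Rigat, A. Aloy, M. Lewenstein, and I. Fr\'erot, PRX Quantum {\bf 2}, 030329 (2021).
\bibitem{Frerot} I. Fr\'erot and A. Ac\'in, Phys. Rev. Lett. {\bf 127}, 240401 (2021).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. {\bf 23}, 880 (1969).
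\bibitem{Bardyn} C.-E. Bardyn, T. C. H. Liew, S. Massar, M. McKague, and V. Scarani, Phys. Rev. A {\bf 80}, 062327 (2009).
\bibitem{Kaniewski} J. Kaniewski, Phys. Rev. Lett. {\bf 117}, 070402 (2016).
\bibitem{Yang} T. H. Yang and M. Navascu\'es, Phys. Rev. A {\bf 87}, 050102 (2013).
\bibitem{Slofstra} W. Slofstra and T. Vidick, Ann. Henri Poincar\'e {\bf 19}, 2979 (2018).
\bibitem{Goh} K. T. Goh {\it et al.}, Phys. Rev. A {\bf 97}, 022104 (2018).
\end{thebibliography}
\end{document}
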